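\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\LUC}{\mathrm{LUC}}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Smallest Test Sets in the Topological Centre Problem\\
for the Convolution Algebras of a Locally Compact Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group. An element $m$ of $L_1(G)^{**}$ lies in $L_1(G)$ if its two Arens products with every $n\in L_1(G)^{**}$ agree. We ask how many $n$ must be tested. Two characters of $L_\infty(G)$ always suffice, even for compact groups. For infinite $G$, one character suffices exactly when the elements with relatively compact conjugacy class form a subgroup of infinite index. For non-compact $G$ the same criterion governs $\LUC(G)^*$, and one mean suffices exactly when some conjugacy class is not relatively compact. If $G$ is non-compact and metrizable, one arbitrary functional suffices exactly when the commutator subgroup is not relatively compact.
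\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group with left Haar measure $\lambda$. By theorems of Lau--Losert \cite{LL} and Lau \cite{Lau}, the topological centres of $L_1(G)^{**}$ and $\LUC(G)^*$ are $L_1(G)$ and $M(G)$. Denote the first and second Arens products by $m\odot n$ and $m.n$, and put
\[
Z(n)=\{m\in L_1(G)^{**}: m\odot n=m.n\}.
\]
A set of functionals is \emph{determining} if the corresponding spaces $Z(n)$ intersect in $L_1(G)$. Let $G^{\LUC}$ be the $w^*$-closure of $G$ in $\LUC(G)^*$. We call a norm-one extension to $L_\infty(G)$ of an element of $G^{\LUC}$ a \emph{point}. Characters of $L_\infty(G)$ are points, and points are means.

Neufang \cite{N} sharpened the Lau--Losert theorem by showing that, for non-compact $G$, the set of all points is determining. We find the least number of points that will do, for every $G$. Let $F$ be the normal subgroup of elements whose conjugacy class is relatively compact, and let $G'$ be the commutator subgroup. If $F=G$, we call $G$ an \emph{FC-group}.

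\begin{theorem}\label{two}
Every locally compact group admits a determining set of at most two characters of $L_\infty(G)$. If $G$ is compact and infinite, no single point is determining.
\end{theorem}

\begin{theorem}\label{one}
For non-compact $G$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] $F$ has infinite index in $G$.
\item[\rm(ii)] Some character of $L_\infty(G)$ is determining.
\item[\rm(iii)] Some point is determining.
\item[\rm(iv)] There is $\xi\in G^{\LUC}$ such that $m\in\LUC(G)^*$ lies in $M(G)$ whenever left multiplication by $m$, restricted to $G\cup\{\xi\}$, is $w^*$-continuous at $\xi$.
\end{itemize}
\end{theorem}

Wider classes of test functionals lead to different criteria.

\begin{theorem}\label{gen}
Let $G$ be non-compact.
\begin{itemize}
\item[\rm(a)] Some mean is determining if and only if $G$ is not an FC-group.
\item[\rm(b)] If some functional is determining, then $\overline{G'}$ is not compact. The converse holds for metrizable $G$.
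\end{itemize}
\end{theorem}

For non-compact metrizable groups, the least size of a determining set is therefore as follows.
\begin{center}
\begin{tabular}{l|ccc|l}
 & points & means & functionals & example\\ \hline
$[G:F]=\infty$ & 1&1&1& $\mathbb F_2$, $SL_2(\mathbb R)$\\
$1<[G:F]<\infty$ & 2&1&1& $\mathbb Z\rtimes\mathbb Z_2$ (dihedral)\\
$F=G$, $\overline{G'}$ not compact & 2&2&1& $\bigoplus_{\mathbb N}S_3$\\
$\overline{G'}$ compact & 2&2&2& $\mathbb Z$, $\mathbb R$
\end{tabular}
\end{center}

We fix some notation. Convolution, and the induced actions of $M(G)$ on $L_1(G)^{**}$, are written by juxtaposition. We identify $x\in G$ with $\delta_x$, so that $\la mx,h\ra=\la m,h(\cdot\,x)\ra$. If $f_i\to m$ and $g_j\to n$ are bounded $w^*$-convergent nets from $L_1(G)$, then
\[
m\odot n=w^*\text{-}\lim_i f_in,\qquad m.n=w^*\text{-}\lim_j mg_j .
\]
The first product is $w^*$-continuous in $m$, and the second in $n$. Both satisfy $(m\mu)\circ n=m\circ(\mu n)$ and $(m\circ n)\mu=m\circ(n\mu)$ for $\mu\in M(G)$. In particular, $Z(n)\subseteq Z(n\mu)$.

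We have $\la m\odot n,h\ra=\la m,n\odot h\ra$, where $\la n\odot h,f\ra=\la fn,h\ra$. The function $n\odot h$ depends on $n$ only through its restriction to $\LUC(G)$. Restriction carries $\odot$ to the usual product $m\cdot n$ of $\LUC(G)^*$.

Functionals on $L_\infty(G)$ are also viewed as finitely additive measures. We call $m$ \emph{tight} if $\sup_K|m|(K)=\|m\|$, where $K$ runs through the compact sets. Every $m$ splits as $m_c+m_\infty$, with $m_c$ tight, $|m_\infty|$ zero on compact sets, and $\|m\|=\|m_c\|+\|m_\infty\|$. This splitting commutes with the right action of $M(G)$.

The results relate to earlier work as follows.
\begin{itemize}
\item For non-compact groups, two-element determining sets are due to Dales--Lau--Strauss \cite{DLS1} in the discrete case and to Budak--I\c s\i k--Pym \cite{BIP} in general. That part of Theorem \ref{two} is not new, but it costs nothing extra here. For infinite compact groups we know of no earlier finite determining set; compare \cite{DLS2}.
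\item If continuity at $\xi$ is required on all of $G^{\LUC}$, one point always suffices \cite{BIP,FNP}. The test in Theorem \ref{one}(iv) assumes less of $m$. It is discussed in \cite{FNP} and was known to fail for abelian groups.
\item The closest result is that of Pachl--Stepr\=ans \cite{PS}. They show that one ultrafilter determines the topological centre of the semigroup $\beta G$ if $G$ is countable and not virtually FC, and that none does if $G$ is virtually BFC. Theorem \ref{one} extends their existence theorem to all cardinalities, to locally compact groups, and to both Banach algebras. For the algebras it also gives the converse.
\item Copying a function onto disjoint translates of large compact sets is the device behind the factorization method of \cite{N}, which \cite{FNP} also uses. We add control of how translates of these sets intersect (Lemma \ref{meet}).
\item Two cases remain undecided for \emph{arbitrary} test functionals. They are the infinite compact groups with $\overline{G'}$ open, and the non-metrizable FC-groups with $\overline{G'}$ not compact. There we show only that the least number is $1$ or $2$.
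\end{itemize}

\section{Preliminaries}

Throughout this section $G$ is non-compact. Recall that $G$ is an \emph{IN-group} if $e$ has a compact conjugation-invariant neighbourhood.

\begin{lemma}\label{escape}
There is a subgroup $B\supseteq F$ with the following property: for every finite $\Phi\subseteq G\setminus B$ and every compact $L$, some $x\in G$ satisfies $x\Phi x^{-1}\cap L=\emptyset$. If $G$ is an IN-group, then $F$ is open and we may take $B=F$. Otherwise we may take $B$ locally null.

In particular, if $F$ has finite index, then $G$ is an IN-group.
\end{lemma}

\begin{proof}
Let $G$ be an IN-group. Then $F$ is open, and we use induction on $|\Phi|$. If the assertion holds for $\Phi$, there is an ultrafilter $\eta$ on $G$ along which $ygy^{-1}\to\infty$ for all $g\in\Phi$. Let $g'\notin F$. If also $yg'y^{-1}\to\infty$, we are done. Otherwise $yg'y^{-1}$ converges to some $v$ in the closed set $G\setminus F$. Choose $x$ with $xvx^{-1}\notin L$. Then $xy$ works for $\Phi\cup\{g'\}$, for $\eta$-almost all $y$.

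Now suppose that $G$ is not an IN-group. We claim that
\[
\inf_z\lambda(C\cap z^{-1}Lz)=0\qquad(C,L\text{ compact}).
\]
This is clear if $G$ is not unimodular. In the unimodular case, conjugation is unitary on $L_2(G)$. If the infimum were positive, the element $\varphi$ of least norm in the closed convex hull of the conjugates of $1_L$ would be non-zero and invariant. Then $g\mapsto\la g\varphi,\varphi\ra$ would be a central function in $C_0(G)$, positive at $e$, and $G$ would be an IN-group (cf.\ \cite{Mo}).

Fix a compact symmetric neighbourhood $C=L_0$ of $e$. Choose recursively elements $z_k$ and compact symmetric sets $L_{k+1}\supseteq L_k^2\cup\{z_k\}$ with $\lambda(C\cap z_k^{-1}L_kz_k)<2^{-k}$. The union of the $L_k$ is an open subgroup, and each of its compact subsets lies in some $L_k$. By the Borel--Cantelli lemma, $z_kgz_k^{-1}\to\infty$ for almost all $g\in C$.

Fix a free ultrafilter on $\mathbb N$, and let $B$ consist of those $g$ for which $z_kgz_k^{-1}$ converges in $G$ along it. This subgroup contains $F$ and has the required property. It meets $C$ in a null set, so it is locally null, and hence of infinite index.
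\end{proof}

We now set up the main construction. Let $\kappa$ be the compact covering number of $G$. Call a set \emph{small} if fewer than $\kappa$ compact sets cover it. Small sets are stable under finite unions, products and inversion.

To each ordinal $\alpha<\kappa$ attach a relatively compact open set $L_\alpha$, a finite set $J_\alpha\subseteq\alpha$ and a \emph{type} in $\{0,1,2,\dots\}$. We require that all the sets
\[
\{\alpha\text{ of type }\sigma:\ K\subseteq L_\alpha,\ J\subseteq J_\alpha\}
\qquad(K\text{ compact},\ J\subseteq\kappa\text{ finite})
\]
be non-empty. To arrange this, take a cofinal family of $\kappa$ relatively compact open sets $L$, list each triple $(L,J,\sigma)$ $\kappa$ times, and put $J_\alpha=J\cap\alpha$. For each $\sigma$, fix an ultrafilter $p_\sigma$ containing the displayed sets. The set
\[
I(\beta,\gamma)=\{\alpha:\beta,\gamma\in J_\alpha\}
\]
belongs to every $p_\sigma$, and its members exceed $\beta$ and $\gamma$.

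A \emph{system of tiles} consists of relatively compact open sets $K_\alpha\supseteq L_\alpha$ and elements $x_\alpha\notin C_\alpha$. Here $C_\alpha$ is the set of products of at most five factors taken from the sets $K_\beta^{\pm1}$ $(\beta\le\alpha)$ and the elements $x_\beta^{\pm1}$ $(\beta<\alpha)$. Since $C_\alpha$ is small, $x_\alpha$ can be chosen recursively in any set that is not small.

The tiles $K_\alpha x_\alpha$ are pairwise disjoint. Moreover,
\begin{equation}\label{twice}
\begin{gathered}
\text{if }K_\alpha x_\alpha x_\beta^{-1}\cap K_{\alpha'}x_{\alpha'}x_\gamma^{-1}\ne\emptyset,\\
\text{then the largest of }\alpha,\beta,\alpha',\gamma\text{ occurs at least twice.}
\end{gathered}
\end{equation}
Otherwise we could solve for the element with the largest index. For $I\subseteq\kappa$ put $T_I=\bigcup_{\alpha\in I}K_\alpha x_\alpha$. A compact set meets only countably many tiles, so bounded measurable functions may be pasted together tile by tile.

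\begin{lemma}\label{centres}
There is a system of tiles with $K_\alpha=L_\alpha$ such that
\begin{equation}\label{E}
x_\alpha(x_\beta^{-1}x_\gamma)x_\alpha^{-1}\notin K_\alpha^{-1}K_\alpha
\quad\text{whenever }\beta,\gamma\in J_\alpha\text{ and }x_\beta^{-1}x_\gamma\notin B .
\end{equation}
At each step we may also require $x_\alpha\notin W_\alpha$, where $W_\alpha\neq G$ is any finite union of left cosets of $B$.
\end{lemma}

\begin{proof}
Let $S$ be the set of candidates for $x_\alpha$ that satisfy \eqref{E}. By Lemma \ref{escape}, $S$ contains a right translate of every compact set.

Choose a compact set $Y$ with no right translate inside $W_\alpha$. If $B$ is locally null, a neighbourhood of $e$ will do. If $B=F$, take a finite set meeting more cosets than $W_\alpha$ does. The set $C=Y^{-1}C_\alpha$ is small, so there is $y\notin CC^{-1}$. Pick $x$ with $(Y\cup Yy)x\subseteq S$. One of $x$ and $yx$, say $x'$, lies outside $C$. Then $Yx'\subseteq S\setminus C_\alpha$, and we take $x_\alpha\in Yx'\setminus W_\alpha$.
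\end{proof}

The next lemma is used in every sufficiency proof for non-compact groups.

\begin{lemma}\label{meet}
Let $\rho\in L_\infty(G)^*$ be positive. Suppose that, for some type $\sigma$,
\begin{equation}\label{follow}
\lim_{\delta\to p_\sigma}\rho\bigl(G\setminus T_{I(\beta,\gamma)}x_\delta^{-1}\bigr)=0\qquad\text{for all }\beta,\gamma<\kappa .
\end{equation}
Let $I,I'\subseteq\kappa$ and $\beta,\gamma<\kappa$. Assume either that $I\cap I'=\emptyset$, or that \eqref{E} holds and $x_\beta^{-1}x_\gamma\notin B$. Then
\[
\rho\bigl(T_Ix_\beta^{-1}\cap T_{I'}x_\gamma^{-1}\bigr)\le\sup_{K\ \mathrm{compact}}\rho(K).
\]
\end{lemma}

\begin{proof}
Put $I''=I(\beta,\gamma)$. By \eqref{follow}, it suffices to show that
\[
T_Ix_\beta^{-1}\cap T_{I'}x_\gamma^{-1}\cap T_{I''}x_\delta^{-1}\subseteq K_\delta\qquad(\delta\in I'').
\]
Write an element of the left side as
\[
z=kx_\alpha x_\beta^{-1}=k'x_{\alpha'}x_\gamma^{-1}=k''x_{\alpha''}x_\delta^{-1},
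\]
with $\alpha\in I$, $\alpha'\in I'$, $\alpha''\in I''$, and $k,k',k''$ in $K_\alpha,K_{\alpha'},K_{\alpha''}$.

Suppose that $\alpha\in I''$. Then $\alpha>\beta,\gamma$, so $\alpha'=\alpha$ by \eqref{twice}. Hence $I\cap I'\neq\emptyset$ and $x_\alpha x_\beta^{-1}x_\gamma x_\alpha^{-1}=k^{-1}k'$. This contradicts either hypothesis.

Thus $\alpha\notin I''$, so $\alpha$ differs from both $\alpha''$ and $\delta$. These two exceed $\beta$. Applying \eqref{twice} to the first and third expressions gives $\alpha''=\delta$. Therefore $z=k''\in K_\delta$.
\end{proof}

We turn to FC-groups. They are amenable (see \cite{Pa}). By Lemma \ref{escape} they have an invariant, symmetric, relatively compact open neighbourhood $U$ of $e$. Covering by translates of $U$ shows that every compact set lies in an invariant relatively compact open set.

\begin{prop}\label{fixed}
Let $G$ be an FC-group and $n$ a mean on $L_\infty(G)$. There is a mean $m$ with $mx=m$ for all $x\in G$ and $m\odot n=m=m.n$. In particular, $m\in Z(n)\setminus L_1(G)$.
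\end{prop}

\begin{proof}
For a compact invariant set $C$ and $\varepsilon>0$, consider the probability densities $r$ with $\|ry-r\|\le\varepsilon$ for all $y\in C$. They form a convex set, which is non-empty by Reiter's condition. Since
\[
\|rxy-rx\|=\|r(xyx^{-1})-r\|,
\]
this set is stable under right convolution by probability densities. Its $w^*$-closure is therefore stable under the continuous affine map $m\mapsto m\odot n$.

The intersection of these closures over all $C$ and $\varepsilon$ is non-empty, compact and convex. So it contains a fixed point $m$ of this map. By construction $m\mu=m$ for every probability measure $\mu$. As $n$ is a limit of probability densities, $m.n=m$.
\end{proof}

\begin{lemma}\label{recur}
Let $G$ be an FC-group with $\overline{G'}$ not compact. There is a countable subgroup $\Gamma$ with the following properties.
\begin{itemize}
\item[\rm(a)] The closed normal subgroup $N$ of $G$ generated by $\Gamma'$ is not compact.
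\item[\rm(b)] Let $\Phi\subseteq\Gamma$ be finite and let $V$ be an open neighbourhood of $e$. Then
\[
R=\{x\in G: xgx^{-1}\in gV\text{ for all }g\in\Phi\}
\]
is not small, and $R\cap N$ is not relatively compact.
\end{itemize}
\end{lemma}

\begin{proof}
Take a countable subgroup $\Gamma_0$ with $\Gamma_0'$ not relatively compact. The pointwise closure of the restrictions to $\Gamma_0$ of the inner automorphisms of $G$ is a compact space of homomorphisms $\Gamma_0\to G$. The group $G$ acts on it by conjugation. Let $X$ be a minimal non-empty closed invariant subset.

By minimality, the closed normal subgroup $N$ generated by $\theta(\Gamma_0')$ is the same for all $\theta\in X$. An invariant open set containing $\theta(\Gamma_0')$ also contains $\Gamma_0'$. Hence $N$ is not compact.

Choose $\theta$ in a minimal closed $N$-invariant subset of $X$, and put $\Gamma=\theta(\Gamma_0)$. Then $R$ is the set of return times of $\theta$ to one of its neighbourhoods. By minimality, finitely many translates of $R$ cover $G$, and finitely many translates of $R\cap N$ cover $N$.
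\end{proof}

\section{Application to the topological centre problem}

\paragraph{Compact groups.}
Let $G$ be compact, with $\lambda(G)=1$. For $\mu\in M(G)$ and $h\in L_\infty(G)$ put $h_\mu(y)=\int h(xy)\,d\mu(x)$. Suppose that $n$ restricts to $\delta_e$ on $C(G)$ and that $m$ restricts to $\mu$. The definitions give
\begin{equation}\label{comp}
m\odot n=m,\qquad \la m.n,h\ra=\la n,h_\mu\ra .
\end{equation}
In particular $n\in Z(n)$, and $n\notin L_1(G)$ if $G$ is infinite. Every point is a right translate $nt$ of such an $n$, and $Z(nt)=Z(n)$. This proves the second assertion of Theorem \ref{two}.

For the first assertion we choose one character by category and one by measure. Let $\omega_1$ be a character of $L_\infty(G)$ that gives mass $1$ to all dense open sets and to all neighbourhoods of $e$. It exists because finite intersections of such sets have positive measure.

By \cite{IT}, there is a lifting $\ell$ of $L_\infty(G)$ commuting with right translations. Thus $\ell$ is a unital $*$-homomorphism into the bounded functions on $G$, with $\ell(h)=h$ almost everywhere and $\ell(h(\cdot\,t))=\ell(h)(\cdot\,t)$. Put $\omega_2(h)=\ell(h)(e)$. On $C(G)$ this is evaluation at some $s$. Then $\ell(f)=f(s\,\cdot)$ for all continuous $f$, which forces $s=e$.

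Let $m\in Z(\omega_1)\cap Z(\omega_2)$. By \eqref{comp}, its restriction $\mu$ lies in the closed subspace
\[
\mathcal M=\{\nu\in M(G):\omega_1(h_\nu)=\omega_2(h_\nu)\text{ for all }h\in L_\infty(G)\}.
\]
If $\mu\in L_1(G)$, then $h_\mu$ is continuous and \eqref{comp} gives $m=\mu$. So it suffices to prove $\mathcal M\subseteq L_1(G)$.

For $\varphi\in C(G)$ we have, almost everywhere,
\[
|(\varphi h)_\nu(y)-h_{\varphi\nu}(y)|\le\|h\|\,\|\nu\|\sup_x|\varphi(xy)-\varphi(x)| .
\]
The right side is continuous and vanishes at $e$. Hence $\mathcal M$ is a $C(G)$-module, and so it is stable under absolute continuity. If $\mathcal M\not\subseteq L_1(G)$, it therefore contains a probability measure $\nu$ carried by a compact null set $E$.

Choose neighbourhoods $V_k$ of $e$ with $\lambda(EV_k)\to0$. Their intersection contains a closed normal subgroup $K$ with $G/K$ metrizable \cite[Theorem 8.7]{HR}. Take a countable set $Q$ with $KQ$ dense. The set $EKQ$ is null, so it lies in an open set $O$ with $\lambda(O)<1$.

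Put $h=1_O$. Then $h_\nu=1$ on the dense open set $\{y:Ey\subseteq O\}$, whereas $\int h_\nu\,d\lambda<1$. Pick $t$ with $\ell(h_\nu)(t)<1$, and let $h'=h(\cdot\,t)$. Since $h'_\nu=h_\nu(\cdot\,t)$, we obtain $\omega_2(h'_\nu)<1=\omega_1(h'_\nu)$. This contradiction proves Theorem \ref{two} for compact groups.

\paragraph{Non-compact groups: points and means.}
From now on $G$ is non-compact. We treat three situations together, always with $K_\alpha=L_\alpha$.
\begin{itemize}
\item[(I)] $G$ is arbitrary. Take any system of tiles.
\item[(II)] $[G:F]=\infty$. Then $B$ has infinite index. Apply Lemma \ref{centres} with $W_\alpha=\bigcup_{\beta\in J_\alpha}x_\beta B$.
\item[(III)] $1<[G:F]<\infty$. Then $B=F$. Apply Lemma \ref{centres} with $W_\alpha=F$ for $\alpha$ of type $1$, and $W_\alpha=G\setminus F$ otherwise.
\end{itemize}
Fix a character $\omega$ of $L_\infty(G)$ that restricts to $\delta_e$ on $\LUC(G)$. Put
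\[
n_\sigma=w^*\text{-}\lim_{\alpha\to p_\sigma}\omega x_\alpha .
\]
This is a character, and its restriction to $\LUC(G)$ is $\xi_\sigma=\lim_{p_\sigma}x_\alpha$. We shall show that $\{n_1,n_2\}$ is determining in (I), that $n_1$ is determining in (II), and that $\frac12(n_1+n_2)$ is determining in (III).

Accordingly, $\Lim$ stands for either of $\lim_{p_1}$ and $\lim_{p_2}$ in (I), for $\lim_{p_1}$ in (II), and for their average in (III). If $m$ passes the test and $m'=m.\omega$, then $\|m'\|\le\|m\|$ and
\begin{equation}\label{test}
\bigl\la m,\,w^*\text{-}\Lim_\alpha H(\cdot\,x_\alpha)\bigr\ra=\Lim_\alpha\la m',H(\cdot\,x_\alpha)\ra\qquad(H\in L_\infty(G)).
\end{equation}
In parallel, let $m\in\LUC(G)^*$ pass the test of Theorem \ref{one}(iv) at $\xi=\xi_1$, in situation (II). Then \eqref{test} holds for $H\in\LUC(G)$, with a pointwise limit on the left and with $m'$ a Hahn--Banach extension of $m$. In both settings put $\rho=|m'|$.

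Take a continuous right-invariant pseudometric $d$ on $G$ with relatively compact unit balls, and set $u_\alpha=\min(1,d(\cdot,G\setminus K_\alpha))$. For $I\subseteq\kappa$ and a bounded family $(h_\alpha)$ define
\begin{equation}\label{paste}
H=\sum_{\alpha\in I}(u_\alpha h_\alpha)(\cdot\,x_\alpha^{-1}).
\end{equation}
Suppose that $\Lim 1_I=1$. On any fixed compact set, $H(\cdot\,x_\alpha)=h_\alpha$ for almost all $\alpha$. If all $h_\alpha$ equal one $h\in\LUC(G)$, then $H\in\LUC(G)$, because the summands are uniformly equicontinuous and disjointly supported.

Take all $h_\alpha$ equal to $h$, with $\|h\|\le1$. Then \eqref{test} gives $|\la m,h\ra|\le\Lim_\beta\rho(T_Ix_\beta^{-1})$. Since $\|\rho\|\le\|m\|$, the supremum over $h$ yields
\begin{equation}\label{carry}
\Lim_\beta\rho(G\setminus T_Ix_\beta^{-1})=0\qquad\text{whenever }\Lim1_I=1 .
\end{equation}
In particular, \eqref{follow} holds for $\sigma=1$.

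Let $\varepsilon>0$. By \eqref{carry} we can find $I,I',\beta,\gamma$ such that $T_Ix_\beta^{-1}$ and $T_{I'}x_\gamma^{-1}$ both have complement of $\rho$-mass less than $\varepsilon$, with the following further properties.
\begin{itemize}
\item In (I), $I$ and $I'$ are the sets of indices of type $1$ and of type $2$.
\item In (II), $I=I'=\kappa$ and $\beta\in J_\gamma$.
\item In (III), $I=I'=\kappa$, and $\beta$ and $\gamma$ have types $1$ and $2$.
\end{itemize}
In the last two cases $x_\beta^{-1}x_\gamma\notin B$. Lemma \ref{meet} now gives $\sup_K\rho(K)\ge\|\rho\|-2\varepsilon$. So $m'$ is tight.

In the $\LUC$ setting this finishes the argument. Indeed, $m$ is then a norm limit of measures $h\mapsto\la m,\varphi h\ra$ with $\varphi\in C_c(G)$.

In the $L_\infty$ setting, apply \eqref{test} to \eqref{paste} with $I=\kappa$. By tightness,
\[
\la m,w^*\text{-}\Lim h_\alpha\ra=\Lim\la m',h_\alpha\ra
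\]
for every bounded family. Constant families give $m=m'$, so $m$ is tight. Suppose that $m\notin L_1(G)$. Then $|m|$ fails the $\varepsilon$--$\delta$ condition of absolute continuity on some compact set. Hence there are $\varepsilon>0$ and functions $f_k$ of norm at most $1$, supported on sets whose Haar measures tend to $0$, with $\la m,f_k\ra\ge\varepsilon$. The family $h_\alpha=f_{|J_\alpha|}$ has $w^*$-limit $0$, a contradiction.

This completes the proof of Theorem \ref{two}. It also proves that (i) implies (ii) and (iv) in Theorem \ref{one}, and the ``if'' part of Theorem \ref{gen}(a).

\paragraph{The necessary conditions.}
Proposition \ref{fixed} gives the ``only if'' part of Theorem \ref{gen}(a).

In Theorem \ref{one}, (ii) trivially implies (iii). Suppose that (i) fails. By Lemma \ref{escape}, $F$ is open, and it is a non-compact FC-group. Let $n$ be a point extending $\xi\in G^{\LUC}$. It is carried by a single coset $Ft$. Apply Proposition \ref{fixed} to $F$ and $nt^{-1}$. We obtain a right $F$-invariant mean $m\in L_1(F)^{**}\subseteq L_1(G)^{**}$ with
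\[
m\odot n=mt=m.n .
\]
So (iii) fails. The restriction of $m$ to $\LUC(G)$ is not a measure, and it satisfies $m\cdot x=m\cdot\xi$ for all $x\in Ft$. The closure of $Ft$ is a neighbourhood of $\xi$, so (iv) fails too. Theorem \ref{one} is proved.

Next let $\overline{G'}$ be compact and of infinite index; here $G$ may also be compact. The normalized Haar measure $\epsilon$ of $\overline{G'}$ is a central idempotent of $M(G)$. The algebra $A_0=L_1(G)\epsilon$ is commutative and non-reflexive. Given $n$, put $n_0=n\epsilon$. For $m\in A_0^{**}$ we have $m\odot n=m\odot n_0$ and $m.n=m.n_0$. If $n_0\in A_0$, then $A_0^{**}\subseteq Z(n)$. Otherwise $n_0\in Z(n)\setminus L_1(G)$, by commutativity. This proves the first assertion of Theorem \ref{gen}(b).

\paragraph{Metrizable groups: a single functional.}
Let $G$ be metrizable with $\overline{G'}$ not compact. By Theorem \ref{gen}(a), we may assume that $G$ is an FC-group. Let $U$, $\Gamma$ and $N$ be as in Section 2. We shall build $n$ so that, for every $m\in Z(n)$, suitable smoothings of $m_\infty$ are invariant under a dense subgroup of $N$. One summand of $n$ will then force $m_\infty=0$.

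\medskip\noindent\emph{Step 1: the functional.}
Conjugacy classes are separable. So there is a countable subgroup $\Lambda\supseteq\Gamma$ such that the $\Lambda$-conjugates of $\Gamma'$ generate a dense subgroup $N_0$ of $N$. Let $\Phi_k$ be finite sets increasing to $\Gamma$, and let $V_k\subseteq U$ be a decreasing base of open neighbourhoods of $e$.

There are probability densities $\psi_k$, supported in $V_k$, with $\|g\psi_k-\psi_kg\|<1/k$ for $g\in\Phi_k$. Indeed, as in \cite{LR}, take $\psi_k=\int r(x)\,x\psi x^{-1}\,d\lambda(x)$. Here $r$ is a compactly supported Reiter function for $\Phi_k$, and $\psi$ is a probability density with sufficiently small support.

For $\alpha<\kappa$ write $k=k(\alpha)=|J_\alpha|+1$. If $\alpha$ has positive type, put $d_\alpha=e$ and $w_\alpha=\psi_k$. If $\alpha$ has type $0$, put
\[
w_\alpha=\tfrac12(\psi_k-\psi_kd_\alpha),\qquad d_\alpha\in N_0\setminus L_\alpha^{-1}L_\alpha .
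\]
In both cases let $K_\alpha=U(L_\alpha\cup L_\alpha d_\alpha)$. Translation is norm continuous on $L_1(G)$. By Lemma \ref{recur}(b), we can therefore choose first $d_\alpha$ and then $x_\alpha\notin C_\alpha$ so that
\[
\|w_\alpha g-gw_\alpha\|<1/k,\qquad\|w_\alpha x_\alpha g-w_\alpha gx_\alpha\|<1/k\qquad(g\in\Phi_k).
\]
Now define $n_\sigma=w^*\text{-}\lim_{p_\sigma}w_\alpha x_\alpha$. Then
\begin{equation}\label{commute}
n_\sigma\mu=w^*\text{-}\lim_{\alpha\to p_\sigma}w_\alpha\mu x_\alpha=\mu n_\sigma\qquad(\mu\in\ell_1(\Gamma)).
\end{equation}

For $\phi$ in the Wiener algebra $A(\mathbb T)$ and $g\in\Gamma$, write $\phi(g)=\sum_j\hat\phi(j)g^j\in\ell_1(\Gamma)$. Fix a countable set $\mathcal F\subseteq A(\mathbb T)$ such that, for any $s\ne t$, some $\phi\in\mathcal F$ is non-zero at $s$ and vanishes near $t$. Let $\mathcal S\subseteq M(G)$ be the countable semigroup generated by $\Lambda$, the $\psi_k$, and the $\phi(g)$ with $\phi\in\mathcal F$ and $g\in\Gamma$.

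Let $(b_\sigma)_{\sigma\ge1}$ be an absolutely summable sequence consisting of a positive multiple of each element of $\mathcal S$. Put $b_0=\delta_e$ and
\[
n=\sum_{\sigma\ge0}b_\sigma n_\sigma .
\]
Fix $m\in Z(n)$. We must show that $m\in L_1(G)$.

\medskip\noindent\emph{Step 2: comparison of norms.}
Given $I\subseteq\kappa$ and a bounded family $(h_\alpha)$, define $H$ as follows. For $\alpha\in I$ and $z\in L_\alpha$, put $H(zx_\alpha)=h_\alpha(z)$. If $\alpha$ has type $0$, also put $H(zd_\alpha x_\alpha)=-h_\alpha(z)$. Elsewhere put $H=0$.

Since $(\psi_k)$ is an approximate identity, for $I\in p_\sigma$ we have
\begin{equation}\label{eval}
n_\sigma\odot H=w^*\text{-}\lim_{p_\sigma}h_\alpha,\qquad
\la\nu.n_\sigma,H\ra=\lim_{p_\sigma}\la\nu\psi_{k(\alpha)},h_\alpha\ra\quad(\nu\text{ tight}).
\end{equation}
If $I\notin p_\sigma$, both left sides are zero.

Let $\mu\in\ell_1(\Gamma)$ and $\nu_\sigma=mb_\sigma\mu$. Suppose that $I\in p_\sigma$ whenever $b_\sigma\mu\ne0$. We test the equation $m\odot(n\mu)=m.(n\mu)$ on $H$, where $h_\alpha$ has norm at most $1$ and depends only on the type of $\alpha$. Using \eqref{commute}, \eqref{eval} and the invariance of $U$, we obtain
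\[
\sum_{\sigma\ge0}\|\nu_\sigma\|\le\lim_{\beta\to p_0}\|\nu_0w_\beta\|+\sum_{\sigma\ge1}\lim_{\beta\to p_\sigma}|\nu_\sigma|(T_Ix_\beta^{-1}).
\]
No term on the right exceeds the corresponding term on the left. So equality holds term by term. In particular,
\begin{gather}
\lim_{\beta\to p_\sigma}|mb_\sigma\mu|(G\setminus T_Ix_\beta^{-1})=0\qquad(\sigma\ge1),\label{A}\\
\lim_{\beta\to p_0}\|mw_\beta\|=\|m\|.\label{B}
\end{gather}

\medskip\noindent\emph{Step 3: an annihilation identity.}
Let $g,u\in\Gamma$ and $b\in\mathcal S$. Let $\phi\in\mathcal F$ and $\chi\in A(\mathbb T)$ satisfy $\phi\chi=0$. We claim that
\begin{equation}\label{kill}
m_\infty\, b\,\phi(g)\,u\,\chi(g)=0 .
\end{equation}
Choose $\tau\ge1$ such that $b_\tau$ is a positive multiple of $b\phi(g)$. Let $I'$ be the set of indices of type $\tau$.

First take $\mu=\chi(g)$, so that $b_\tau\mu=0$. Then \eqref{A} applies to $I=\kappa\setminus I'$, as well as to all the sets $I(\beta,\gamma)$. For $\sigma\geq1$, the functional $\rho=|m_\infty b_\sigma\mu|$ is dominated by $|mb_\sigma\mu|$ and vanishes on compact sets. By Lemma \ref{meet}, it vanishes on $T_Ix_\beta^{-1}\cap T_{I'}x_\gamma^{-1}$ for all $\beta$ and $\gamma$. Letting $\beta\to p_\sigma$ gives
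\begin{equation}\label{null}
|m_\infty b'\chi(g)|(T_{I'}x_\gamma^{-1})=0\qquad(b'\in\mathcal S,\ \gamma<\kappa).
\end{equation}

Now take $\mu=u\chi(g)$. Build $H$ from $I'$ and a constant family $h$ with $\|h\|\le1$. By \eqref{commute},
\[
m_\infty.(n\mu)=\sum_\sigma w^*\text{-}\lim_{\gamma\to p_\sigma}m_\infty b_\sigma w_\gamma u\,\chi(g)\,x_\gamma .
\]
Each $b_\sigma w_\gamma u$ lies in the linear span of $\mathcal S$. So this functional vanishes on $H$, by \eqref{null}. On the other hand, \eqref{eval} gives
\[
\la m\odot(n\mu),H\ra=\la mb_\tau\mu,h\ra,\qquad|\la m_c.(n\mu),H\ra|\le\|m_cb_\tau\mu\| .
\]
Hence $\|mb_\tau\mu\|\le\|m_cb_\tau\mu\|$. This means $m_\infty b_\tau\mu=0$, which is \eqref{kill}.

\medskip\noindent\emph{Step 4: $m$ is tight.}
Fix $b\in\mathcal S$ and $g,u\in\Gamma$, and put $g'=ugu^{-1}$. Consider the bounded linear map
\[
A(\mathbb T^2)\to L_1(G)^{**},\qquad s^it^j\mapsto m_\infty b\,g^ig'^{\,j}.
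\]
Apply \eqref{kill} with $bg^i$ in place of $b$. It shows that the kernel of this map contains the closed ideal generated by the functions $\phi(s)\chi(t)$ with $\phi\in\mathcal F$ and $\phi\chi=0$. The hull of that ideal is the diagonal. Being a closed subgroup, the diagonal is a set of spectral synthesis \cite[Section 7.5]{Ru}. So $s-t$ lies in the kernel, that is, $m_\infty bg=m_\infty bg'$.

Thus $m_\infty b$ is right invariant under $\Gamma'$, for every $b\in\mathcal S$. Taking $b=\psi_ky$ with $y\in\Lambda$, we see that $m_\infty\psi_k$ is right invariant under $N_0$. Therefore $m_\infty w_\beta=0$ for all $\beta$ of type $0$. Now \eqref{B} gives $\|m\|\le\|m_c\|$, so $m$ is tight.

\medskip\noindent\emph{Step 5: $m\in L_1(G)$.}
Let $\nu\in M(G)$ be the restriction of $m$ to $C_0(G)$. By tightness, $m\psi_k=\nu\psi_k$. Choose $\tau\ge1$ such that $b_\tau$ is a positive multiple of $\delta_e$, and build $H$ from the indices of type $\tau$. By \eqref{eval},
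\[
\bigl\la m,w^*\text{-}\lim_{p_\tau}h_\alpha\bigr\ra=\lim_{p_\tau}\la\nu\psi_{k(\alpha)},h_\alpha\ra
\]
for every bounded family.

Let $E$ be a compact null set and $\varphi\in C_c(G)$, and take $h_\alpha=\varphi1_{EV_{k(\alpha)}}$. The left side is $0$. By dominated convergence, the right side is $\int_E\varphi\,d\nu$. Hence $\nu\in L_1(G)$, and $\nu\psi_k\to\nu$ in norm. Constant families now give $m=\nu$. This completes the proof of Theorem \ref{gen}.\qed

\end{document}
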